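\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{example}[condition]{Example}
\newtheorem{remark}[condition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{proposition}[condition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wb}{\overline{W}}
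\newcommand{\Od}{\Omega_T^{(d)}}
\newcommand{\Oj}{\Omega_T^{(j)}}
\newcommand{\pto}{\overset{\mathbb{P}}{\longrightarrow}}
\newcommand{\sto}{\overset{\mathcal{L}-s}{\longrightarrow}}

\begin{document}

\title{A short proof of the limit theory for testing simultaneous jumps from asynchronous data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martin and Vetter constructed a test for common jumps of a bivariate It\^o semimartingale whose components are observed at different random times. We give a short, self-contained proof of their central limit theorem and of the validity of their bootstrap test. Each statistic involved is a squared Euclidean norm of products of increments. One integration by parts bounds these products, and the triangle inequality then leaves a Gaussian computation with finitely many jumps. The original rate condition on the mesh is not needed.
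\end{abstract}

\noindent\textit{Keywords and Phrases:} Asynchronous observations; bootstrap; common jumps; It\^o semimartingale; stable convergence

\section{Introduction}

Whether two asset prices jump together determines how much of their jump risk can be diversified. For synchronous and equidistant data, \cite{JT09} answer this question with a test based on the correlation of the squared jumps. The general theory behind such procedures is presented in \cite{JP12}.

Two assets are rarely traded at the same instants, however. \cite{HY05} avoid synchronization by multiplying all increments whose observation intervals overlap, and \cite{BV15} derive the limit law of this estimator when jumps are present. \cite{MV16}, cited below as MV, apply the same device to squared increments. They prove a stable central limit theorem under the hypothesis of disjoint jumps (their Theorem 3.2) and turn it into a bootstrap test (their Theorem 4.2). The theory is developed further in \cite{MV17} and \cite{M19}. Our statement numbers, hypotheses and comparisons refer to the preprint of June 2016.

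MV expand the fourth-order statistic and treat the resulting terms by different methods. For the central limit theorem they use a weighted polynomial inequality, a law of large numbers for martingale arrays along an auxiliary sequence of blocks, separate approximations of the volatility in the Brownian and in the jump terms, and a rate condition on the mesh for the mixed terms. A moment bound for the small jumps and the details of the stable convergence are taken from other papers. The bootstrap requires a further series of estimates.

The aim of this paper is to replace these steps by a single approximation. The square root of the statistic is a norm of the array $\Delta_IX^{(1)}\Delta_JX^{(2)}$. Without common jumps, integration by parts writes each entry as a sum of three terms whose second moments are immediate (Lemma \ref{lem:product}). The triangle inequality then removes the drift, the small jumps and the fluctuations of the volatility all at once. What remains is a Brownian motion with a step volatility, which may be taken to be deterministic, plus finitely many jumps. This proves the central limit theorem in full and without the rate condition. With other weights in the norm, it also proves the validity of the test. There we make explicit a non-degeneracy assumption which MV use tacitly and without which the statement is false (Remark \ref{rem:degenerate}).

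Several ingredients have precedents. Separating large from small jumps and freezing the volatility are standard; see \cite{JP12}. Bounds of the type of Lemma \ref{lem:product} occur in Lemma 8.2 of \cite{JT09} and Lemma 6.4 of MV, and integration by parts is a familiar tool for Hayashi-Yoshida sums \citep{HY11}. Deleting the Brownian increments near the jump times in order to obtain stable convergence goes back to \cite{JP98} and \cite{J08}. The pathwise treatment of thresholds follows \cite{Man09}, and the counting argument in \eqref{eq:count} is due to MV. All of these steps are proved here, using textbook facts only.

Section \ref{sec:setting} introduces the model and the statistic. The central limit theorem is stated in Section \ref{sec:clt} and the test in Section \ref{sec:test}. Section \ref{sec:proofs} contains the proofs.

\section{Setting and test statistic}\label{sec:setting}

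On a filtered probability space, let $X=(X^{(1)},X^{(2)})^*$ be given by
\begin{multline}\label{eq:model}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s
+\int_0^t\!\!\int_{\R^2}\delta(s,z)\one_{\{\|\delta(s,z)\|\le1\}}(\mu-\nu)(ds,dz)\\
+\int_0^t\!\!\int_{\R^2}\delta(s,z)\one_{\{\|\delta(s,z)\|>1\}}\mu(ds,dz).
\end{multline}
Here $W^{(1)},W^{(2)}$ are Brownian motions with $d[W^{(1)},W^{(2)}]_t=\rho_t\,dt$, and $\mu$ is a Poisson random measure with compensator $\nu(ds,dz)=ds\,\lambda(dz)$. The processes $b$, $\rho$ and $\sigma=\operatorname{diag}(\sigma^{(1)},\sigma^{(2)})$ are progressively measurable, and $\delta$ is predictable.

The component $X^{(l)}$ is observed at times $0=t^{(l)}_{0,n}<t^{(l)}_{1,n}<\dots$, and
\[
h_n=\sup_{i,l}\big(t^{(l)}_{i,n}\wedge T-t^{(l)}_{i-1,n}\wedge T\big)
\]
is the mesh up to a fixed time $T$. Let $\cI_n^{(l)}$ be the set of observation intervals $(t^{(l)}_{i-1,n},t^{(l)}_{i,n}]$ contained in $(0,T]$, and let $\cP_n$ be the set of pairs $(I,J)\in\cI_n^{(1)}\times\cI_n^{(2)}$ with $I\cap J\ne\emptyset$. We write $|I|$ for the length of $I$ and $\Delta_IY$ for the increment of a process $Y$ over $I$. The test statistic is
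\[
\widetilde\Phi_n=\frac{V_n}{\sqrt{V_n^{(1)}V_n^{(2)}}},\qquad
V_n=\sum_{(I,J)\in\cP_n}\big(\Delta_IX^{(1)}\Delta_JX^{(2)}\big)^2,\qquad
V_n^{(l)}=\sum_{I\in\cI_n^{(l)}}\big(\Delta_IX^{(l)}\big)^4 .
\]
The null hypothesis is the event $\Od$ that both components jump in $[0,T]$, but never at the same time. The alternative is the event $\Oj$ that they have a common jump in $[0,T]$. We set $B_T^{(l)}=\sum_{s\le T}(\Delta X_s^{(l)})^4$.

\begin{condition}\label{cond:basic}
On $[0,T]$ the paths of $b$ are bounded and those of $\sigma$ and $\rho$ are continuous. There is a bounded function $\gamma$ with $\|\delta(s,z)\|\le\gamma(z)$ and $\int\gamma^2d\lambda<\infty$. The observation times are independent of $X$ and its components, and $h_n\pto0$.
\end{condition}

As in MV we work on a product space. The first factor carries $X$, its components and the filtration, and has the $\sigma$-algebra $\cX$. The second carries the observation times and has the $\sigma$-algebra $\cS$. Given $\cS$, the observation times are therefore deterministic and \eqref{eq:model} is unchanged.

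\section{Central limit theorem}\label{sec:clt}

For overlapping observation intervals $I$ of $X^{(1)}$ and $J$ of $X^{(2)}$, let $t(I,J)$ be the right endpoint of $I\cap J$. Summing over all such pairs, we define for $t\le T$
\[
G_n(t)=n\sum_{t(I,J)\le t}|I\cap J|^2,\qquad H_n(t)=n\sum_{t(I,J)\le t}|I|\,|J| .
\]
These are the functions of MV, since the sets $I\cap J$ are the intervals of the merged observation scheme. Further, let
\begin{equation}\label{eq:eta}
\eta_n^{(l)}(s)=\sum_{J}\big(\Delta_JW^{(l)}\big)^2,
\end{equation}
where $J$ runs through the members of $\cI_n^{(l)}$ that meet the observation interval of $X^{(3-l)}$ containing $s$.

\begin{condition}\label{cond:clt}
Condition \ref{cond:basic} holds, and so do the following.
\begin{enumerate}
\item[(i)] $G_n(t)\pto G(t)$ and $H_n(t)\pto H(t)$ for all $t\in[0,T]$, with continuous functions $G,H$.
\item[(ii)] There are probability kernels $\Gamma^{(1)},\Gamma^{(2)}$ from $[0,T]$ to $[0,\infty)$ with uniformly bounded first moments such that
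\[
\int_{[0,T]^k}g(x)\,\E\Big[\prod_{p=1}^kf_p\big(n\eta_n^{(l_p)}(x_p)\big)\Big]dx
\longrightarrow\int_{[0,T]^k}g(x)\prod_{p=1}^k\int f_p(y)\,\Gamma^{(l_p)}(x_p,dy)\,dx
\]
for all $k$, all $l_1,\dots,l_k\in\{1,2\}$ and all bounded continuous $g,f_1,\dots,f_k$.
\end{enumerate}
\end{condition}

Condition 3.1 of MV implies this condition. It requires in addition that $\E[h_n^{3/2}]=o(n^{-1})$, that $b$ and $\delta$ are continuous in time, that $G$ and $H$ are continuously differentiable, and that the $\Gamma^{(l)}(s,\cdot)$ have densities.

On an extension of the space, with probability $\widetilde\PP$, let the variables $\eta^{(l)}(s)\sim\Gamma^{(l)}(s,\cdot)$ be independent given $\cX$. We need them only at countably many $\cX$-measurable times. Put
\begin{align*}
\widetilde C_T&=\int_0^T\big(\sigma_s^{(1)}\sigma_s^{(2)}\big)^2\big(2\rho_s^2\,dG(s)+dH(s)\big),\\
\widetilde D_T&=\sum_{s\le T}\Big(\big(\Delta X_s^{(1)}\sigma_s^{(2)}\big)^2\eta^{(2)}(s)+\big(\Delta X_s^{(2)}\sigma_s^{(1)}\big)^2\eta^{(1)}(s)\Big).
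\end{align*}
We write $Z_n\sto Z$ on an event $F$ if $\E[Y\one_F\varphi(Z_n)]\to\widetilde\E[Y\one_F\varphi(Z)]$ for all bounded $\cX$-measurable $Y$ and all bounded continuous $\varphi$.

\begin{theorem}\label{thm:clt}
Under Condition \ref{cond:clt}, on $\Od$,
\[
nV_n\sto\widetilde C_T+\widetilde D_T\qquad\text{and}\qquad
n\widetilde\Phi_n\sto\frac{\widetilde C_T+\widetilde D_T}{\sqrt{B_T^{(1)}B_T^{(2)}}}.
\]
\end{theorem}

\begin{example}
Equidistant sampling and Poisson sampling are covered by Examples 3.3 and 3.4 of MV. For a scheme which their theorem excludes, observe both components at the times $i/n$, except for those in $(T/2,T/2+n^{-3/5})$. The gap changes $G_n$ and $H_n$ by $O(n^{-1/5})$. Hence Condition \ref{cond:clt} holds with $G(t)=H(t)=t$ and $\Gamma^{(l)}(s,\cdot)=\chi^2_1$, although $nh_n^{3/2}\to\infty$.
\end{example}

\begin{remark}\label{rem:boundary}
MV also include in $V_n$ the pairs in which one interval $I$ extends beyond $T$. Their conditions concern $[0,T]$ only, so this calls for a convention. One may stop $X$ at $T$, or assume that the coefficients are locally bounded on $[0,\infty)$ and that the first observation times after $T$ are tight. Either convention gives $(\Delta_IX^{(l)})^2=O_\PP(|I|)$. We check at the end of Section \ref{sec:proofclt} that the additional pairs then contribute $o_\PP(1)$ to $nV_n$. Thus Theorems \ref{thm:clt} and \ref{thm:test} hold with or without them.
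\end{remark}

\section{Testing for disjoint jumps}\label{sec:test}

We recall how MV estimate $\widetilde C_T$ and the conditional law of $\widetilde D_T$. Fix $\beta>0$ and $\varpi\in(0,1/2)$, and call $I\in\cI_n^{(l)}$ \emph{flagged} if $|\Delta_IX^{(l)}|>\beta|I|^\varpi$. Let $A_n$ be the part of the sum $nV_n$ which comes from pairs without a flagged interval.

Let $t_I$ denote the right endpoint of $I$. Near $I\in\cI_n^{(l)}$, the squared volatility of the other component is estimated with a bandwidth $b_n$ by
\[
\hat\sigma_n^2(I)=\frac1{2b_n}\sum_{J\in\cI_n^{(3-l)}:\,|t_J-t_I|\le b_n}\big(\Delta_JX^{(3-l)}\big)^2 .
\]
Alternatively, the flagged $J$ may be left out of this sum. We treat both versions.

The \emph{neighbours} of $I$ are the members of $\cI_n^{(l)}$ at most $L_n$ places away from $I$, including $I$ itself. Let $\Lambda(I)$ be their total length. In replication $m=1,\dots,M_n$, draw a neighbour $I^*$ with probability $|I^*|/\Lambda(I)$ and set
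\[
\hat\eta_{n,m}(I)=n\sum_{J\in\cI_n^{(3-l)}:\,J\cap I^*\ne\emptyset}|J|\,U_{J,m}^2 ,
\]
where the $U_{J,m}$ are independent standard normal variables, independent of the draws. The replications are i.i.d.\ given $\cS$, and they are independent of $\cX$ jointly with the observation times. For $s\in I$ we also write $\hat\eta^{(3-l)}_{n,m}(s)=\hat\eta_{n,m}(I)$. The bootstrap copies of $\widetilde D_T$ are
\[
\widehat D_{n,m}=\sum_{l=1,2}\ \sum_{I\in\cI_n^{(l)}\text{ flagged}}\big(\Delta_IX^{(l)}\big)^2\,\hat\sigma_n^2(I)\,\hat\eta_{n,m}(I).
\]
As in the proofs of MV, each flagged interval is counted once. For $\alpha\in(0,1)$ let $Q_n$ be the $\lfloor(1-\alpha)M_n\rfloor$-th smallest of these copies. The test rejects if
\[
\widetilde\Phi_n>c_n=\frac{A_n+Q_n}{n\sqrt{V_n^{(1)}V_n^{(2)}}}.
\]

\begin{condition}\label{cond:test}
Condition \ref{cond:clt} holds and the $\Gamma^{(l)}(s,\cdot)$ have no atoms. We have $M_n\to\infty$, $b_n\to0$ and $h_n/b_n\pto0$. For all $k$, all distinct $s_1,\dots,s_k\in(0,T)$, all $l_p\in\{1,2\}$ and all $x_p\in\R$,
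\begin{equation}\label{eq:boot}
\widetilde\PP\big(\hat\eta^{(l_p)}_{n,1}(s_p)\le x_p,\ p=1,\dots,k\,\big|\,\cS\big)\pto\prod_{p=1}^k\Gamma^{(l_p)}\big(s_p,(-\infty,x_p]\big).
\end{equation}
\end{condition}

This follows from Condition 4.1 of MV. Let $\Omega_T^+$ be the event that $\Delta X_s^{(l)}\sigma_s^{(3-l)}\ne0$ for some $s\le T$ and some $l$. It contains $\Od$ as soon as one of the two volatilities has no zeros.

\begin{theorem}\label{thm:test}
Suppose that Condition \ref{cond:test} holds, and let $F\in\cX$ satisfy $\PP(F)>0$. Then
\[
\widetilde\PP\big(\widetilde\Phi_n>c_n\,\big|\,F\big)\longrightarrow
\begin{cases}\alpha&\text{if }F\subset\Od\cap\Omega_T^+,\\ 1&\text{if }F\subset\Oj.\end{cases}
\]
\end{theorem}

\begin{remark}\label{rem:degenerate}
MV do not mention $\Omega_T^+$, but their proof uses that the conditional law of $\widetilde D_T$ is continuous, which is true exactly on this event. The restriction cannot be dropped. If $X^{(1)}$ and $X^{(2)}$ are independent Poisson processes, then $V_n=0$ with probability tending to one, so the rejection probability tends to $0$. MV also list the values $\alpha=0$ and $\alpha=1$. Our proof of the level applies to both if the $0$-th order statistic is read as $-\infty$. Consistency at $\alpha=0$ would need a bound on $M_n$, because $Q_n$ is then the maximum of $M_n$ unbounded variables.
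\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Truncating $b$ and $\sigma$ at a high level changes nothing outside an event in $\cX$ of arbitrarily small probability. We therefore assume that they are bounded. The letter $K$ denotes constants which depend neither on $n$ nor on the parameter $\eps$ below. We abbreviate ``outside an event whose probability tends to zero as $n\to\infty$'' by w.h.p.

We use two elementary properties of stable convergence \citep[Section 2.2.1]{JP12}. It can be checked separately on each set of a countable partition in $\cX$. And it holds jointly with any sequence that converges in probability to an $\cX$-measurable limit.

Add an independent Brownian motion $W'$ to the first factor of the space, and set
\[
\Wb^{(1)}=W^{(1)},\qquad
d\Wb^{(2)}=\one_{\{|\rho|<1\}}\frac{dW^{(2)}-\rho\,dW^{(1)}}{\sqrt{1-\rho^2}}+\one_{\{|\rho|=1\}}dW'.
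\]
By L\'evy's characterization $\Wb$ is a standard planar Brownian motion. We have $\sigma\,dW=a\,d\Wb$, where the bounded continuous matrix process $a$ has the rows $a^{(1)}=\sigma^{(1)}(1,0)$ and $a^{(2)}=\sigma^{(2)}(\rho,\sqrt{1-\rho^2})$.

Let $\eps\in(0,1)$. Divide $(0,T]$ into equal cells, whose endpoints we call grid points. On each cell let $a^\eps$ be the value of $a$ at the left endpoint, with the entries rounded to multiples of $\eps/4$. Then $a^\eps$ is predictable and has only finitely many possible paths. We choose the cells so short that $\Omega_\eps=\{\sup_{0<s\le T}\|a_s-a_s^\eps\|\le\eps\}$ has probability at least $1-\eps$. On $\Omega_\eps$,
\begin{equation}\label{eq:decomp}
X=X_0+C+N+R,
\end{equation}
where
\begin{gather*}
C_t=\int_0^ta^\eps\,d\Wb,\qquad N_t=\int_0^t\!\!\int\delta\one_{\{\gamma>\eps\}}\,d\mu,\\
R_t=\int_0^tb^\eps\,ds+\int_0^t(a-a^\eps)\one_{\{\|a-a^\eps\|\le\eps\}}\,d\Wb+\int_0^t\!\!\int\delta\one_{\{\gamma\le\eps\}}\,d(\mu-\nu),
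\end{gather*}
and $b^\eps=b+\int\delta\,(\one_{\{\|\delta\|>1\}}-\one_{\{\gamma>\eps\}})\,d\lambda$ is bounded by $K/\eps$. Every jump of $N^{(l)}$ or $R^{(l)}$ is a jump of $X^{(l)}$. We call variables $Z_{n,\eps}$ \emph{negligible} if
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\widetilde\PP\big(\Od\cap\{|Z_{n,\eps}|>\kappa\}\big)=0\qquad\text{for all }\kappa>0 .
\]
To prove negligibility we may always work on $\Omega_\eps$.

The whole approximation rests on the next lemma. Fix $h>0$ and consider a real process $Y$ with $dY=b^Yds+a^Yd\Wb+\int\delta^Yd(\mu-\nu)$. We say that $Y$ has \emph{size} at most $y$ if there are deterministic bounds $|b^Y|\le y_1$, $\|a^Y\|\le y_2$ and $|\delta^Y(s,z)|\le\gamma^Y(z)$ with $y_1\sqrt h+y_2+\|\gamma^Y\|_{L^2(\lambda)}\le y$. The Cauchy-Schwarz inequality and the It\^o isometries then give
\begin{equation}\label{eq:iso}
\E\Big[\Big(\int_IU\,dY\Big)^2\Big]\le y^2\int_I\E[U_s^2]\,ds
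\end{equation}
for every predictable $U$ and every deterministic interval $I$ with $|I|\le h$.

\begin{lemma}\label{lem:product}
Let $Y,Y'$ have sizes at most $y,y'$, and let $F$ be an event on which they have no common jump in $[0,T]$. For all deterministic intervals $I,J\subset(0,T]$ of length at most $h$,
\[
\E\big[\one_F(\Delta_IY\,\Delta_JY')^2\big]\le9(yy')^2|I|\,|J| .
\]
\end{lemma}

\begin{proof}
Put $Z=\int_0^\cdot\one_I\,dY$ and $Z'=\int_0^\cdot\one_J\,dY'$. On $F$ the bracket $[Z,Z']$ has no jump part, so integration by parts gives
\[
\Delta_IY\,\Delta_JY'=\int_JZ_{s-}\,dY'_s+\int_IZ'_{s-}\,dY_s+\int_{I\cap J}a^Y_s\cdot a^{Y'}_s\,ds\qquad\text{on }F.
\]
We bound the right hand side on the whole space. By \eqref{eq:iso} we have $\E[Z_{s-}^2]\le y^2|I|$. By \eqref{eq:iso} again, the first integral has $L^2$-norm at most $yy'\sqrt{|I||J|}$. The same holds for the second by symmetry, and for the third because $|I\cap J|\le\sqrt{|I||J|}$.
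\end{proof}

For bivariate processes $Y,Z$ let $Y\otimes Z$ be the array $\Delta_IY^{(1)}\Delta_JZ^{(2)}$, indexed by all $(I,J)\in\cI_n^{(1)}\times\cI_n^{(2)}$. With $r=|R\otimes X|+|X\otimes R|+|R\otimes R|$, the decomposition \eqref{eq:decomp} shows that, entrywise on $\Omega_\eps$,
\begin{equation}\label{eq:r}
|X\otimes X-(C+N)\otimes(C+N)|\le r .
\end{equation}

\begin{proposition}\label{prop:rest}
Let $q_n(I,J)\ge0$ be weights which, jointly with the observation times, are independent of $\cX$. If $\sum q_n(I,J)|I||J|=O_\PP(1)$, then $\sum q_n(I,J)\,r(I,J)^2$ is negligible.
\end{proposition}

\begin{proof}
Condition on the observation times and the weights, and take $h=h_n$. Then $X^{(l)}$ has size at most $K$, and $R^{(l)}$ has size at most
\[
y_{n,\eps}=K\sqrt{h_n}/\eps+\eps+\|\gamma\one_{\{\gamma\le\eps\}}\|_{L^2(\lambda)} .
\]
This tends to zero in probability as first $n\to\infty$ and then $\eps\to0$. By Lemma \ref{lem:product}, the conditional mean of $\one_{\Od}\sum q_nr^2$ is at most $9(2Ky_{n,\eps}+y_{n,\eps}^2)^2\sum q_n|I||J|$. The conditional Markov inequality gives the claim.
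\end{proof}

\subsection{Proof of the central limit theorem}\label{sec:proofclt}

For an array $v$ and $\cQ\subset\cP_n$ put $\|v\|_\cQ=(n\sum_\cQ v(I,J)^2)^{1/2}$, so that $nV_n=\|X\otimes X\|_{\cP_n}^2$. Proposition \ref{prop:rest} with $q_n=n\one_{\cP_n}$ and $H_n(T)=O_\PP(1)$ show that
\begin{equation}\label{eq:rneg}
\|r\|_{\cP_n}\text{ is negligible.}
\end{equation}
It remains to study $C+N$ for fixed $\eps$.

Regard $G_n\le H_n$ as measures on $[0,T]$, and let $\theta_n$ be the largest $H_n$-mass of a closed interval of length $4h_n$. Pointwise convergence of monotone functions to a continuous limit is uniform, so $\theta_n\pto0$.

Let $\tau_1<\tau_2<\dots$ be the finitely many times in $[0,T]$ at which $\mu$ has an atom in $\{\gamma>\eps\}$, and let $\cT$ be the $\sigma$-algebra they generate. They are independent of $\Wb$, because a Brownian motion and a Poisson process with respect to the same filtration are independent \citep[Theorem II.6.3]{IW89}. Let $\cA_n$ consist of the pairs in $\cP_n$ with $\Delta_IN^{(1)}\ne0$ or $\Delta_JN^{(2)}\ne0$.

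\begin{lemma}\label{lem:gauss}
We have $\|C\otimes C\|_{\cA_n}\pto0$ and
\[
\|C\otimes C\|^2_{\cP_n}\pto\widetilde C^\eps=\int_0^T2\big(a^{\eps,(1)}\cdot a^{\eps,(2)}\big)^2dG+\int_0^T\|a^{\eps,(1)}\|^2\|a^{\eps,(2)}\|^2dH .
\]
\end{lemma}

\begin{proof}
Let $\bar a$ be one of the finitely many paths of $a^\eps$. On $\{a^\eps=\bar a\}$ we have $C=\int\bar a\,d\Wb$. It suffices to prove the lemma for this deterministic integrand on the whole space, and to restrict to the event afterwards.

Given $\cS\vee\cT$, the process $C$ is then Gaussian with independent increments. Hence $\xi=n(\Delta_IC^{(1)}\Delta_JC^{(2)})^2$ has conditional $L^2$-norm at most $Kn|I||J|$. For a pair in $\cA_n$, the point $t(I,J)$ lies within $h_n$ of some $\tau_p$. The sum of $\xi$ over all pairs with this property has conditional mean at most $K\theta_n$ times the number of the $\tau_p$. This proves the first claim.

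If $t(I,J)$ is further than $h_n$ from the grid points, then $I$ and $J$ lie in one cell, and $\xi$ has conditional mean
\[
2\big(\bar a^{(1)}\cdot\bar a^{(2)}\big)^2\,n|I\cap J|^2+\|\bar a^{(1)}\|^2\|\bar a^{(2)}\|^2\,n|I||J| .
\]
The other pairs have total $H_n$-mass $O(\theta_n)$. By Condition \ref{cond:clt}(i), the conditional mean of $\sum\xi$ therefore converges to $\widetilde C^\eps$. Finally, two summands are conditionally independent if their points $t(I,J)$ are more than $2h_n$ apart. So the conditional variance of $\sum\xi$ is at most $KH_n(T)\theta_n\pto0$.
\end{proof}

For a unit vector $u\in\R^2$, define $\eta_n^{(l)}(s;u)$ as in \eqref{eq:eta} with $u\cdot\Wb$ in place of $W^{(l)}$.

\begin{lemma}\label{lem:stable}
Fix $k$, indices $l_1,\dots,l_k$ and unit vectors $u_1,\dots,u_k$. On the event $F_k$ that there are exactly $k$ times $\tau_p$,
\[
\big(n\eta_n^{(l_p)}(\tau_p;u_p)\big)_{p\le k}\sto\big(\eta^{(l_p)}(\tau_p)\big)_{p\le k}.
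\]
\end{lemma}

\begin{proof}
Take bounded continuous $f_p$, and put $\Pi_n(x)=\prod_pf_p(n\eta_n^{(l_p)}(x_p;u_p))$ and $\Pi(x)=\prod_p\int f_p\,d\Gamma^{(l_p)}(x_p,\cdot)$. We must show that $\E[Y\one_{F_k}\Pi_n(\tau)]\to\E[Y\one_{F_k}\Pi(\tau)]$ for bounded $\cX$-measurable $Y$. Both sides are unchanged if $Y$ is replaced by its conditional expectation given $\Wb$ and $\cT$. By linearity and approximation in $L^1$, we may thus take $Y=g_0(\tau)Y'$ on $F_k$, with $g_0$ bounded and $Y'$ a bounded function of $\Wb$. On $F_k$ the vector $\tau$ has a bounded density, and $\tau$, $\Wb$, $\cS$ are independent. So the claim becomes
\begin{equation}\label{eq:stable}
\int_{[0,T]^k}g(x)\,\E[Y'\Pi_n(x)]\,dx\longrightarrow\E[Y']\int_{[0,T]^k}g(x)\,\Pi(x)\,dx
\end{equation}
for a bounded measurable function $g$.

Fix distinct $x_1,\dots,x_k\in(0,T)$, and let $\kappa$ be so small that the windows $[x_p-\kappa,x_p+\kappa]$ are disjoint. Let $Y'_\kappa$ be the conditional expectation of $Y'$ given the increments of $\Wb$ outside the windows. As $\Wb$ is continuous, martingale convergence gives $Y'_\kappa\to Y'$ in $L^1$ for $\kappa\downarrow0$. The variable $\Pi_n(x)\one_{\{2h_n<\kappa\}}$ depends only on $\cS$ and on the increments inside the windows, so it is independent of $Y_\kappa'$. Letting $n\to\infty$ and then $\kappa\downarrow0$, we get
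\[
\E[Y'\Pi_n(x)]-\E[Y']\,\E[\Pi_n(x)]\to0 .
\]

On $\{2h_n<\kappa\}$ the intervals $J$ which enter $\Pi_n(x)$ are disjoint. Given $\cS$, the increments over them are independent $\mathcal N(0,|J|)$ variables. This is true for the processes $u_p\cdot\Wb$ and for the $W^{(l_p)}$ alike, since each of them is a Brownian motion for the given filtration. Hence $\E[\Pi_n(x)]$ differs by $o(1)$ from the expectation in Condition \ref{cond:clt}(ii). That condition extends to bounded measurable $g$ by approximation in $L^1$. Now \eqref{eq:stable} follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\textit{Step 1.} We work on $\Od$ with $\eps$ fixed. Let $l_p$ be the index of a component of $X$ that does not jump at $\tau_p$. Write $a^{\eps,(l_p)}_{\tau_p}=\|a^{\eps,(l_p)}_{\tau_p}\|\,u_p$ with a unit vector $u_p$, taking $u_p=(1,0)$ if this row vanishes. Put
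\[
w_p=\|\Delta X_{\tau_p}\|^2\,\|a^{\eps,(l_p)}_{\tau_p}\|^2,\qquad\widetilde D^\eps=\sum_pw_p\,\eta^{(l_p)}(\tau_p).
\]
W.h.p.\ the $\tau_p$ are more than $2h_n$ away from each other and from the grid points. Then no pair in $\cP_n$ has both $\Delta_IN^{(1)}\ne0$ and $\Delta_JN^{(2)}\ne0$. Hence $N\otimes N=0$ on $\cP_n$, and
\[
\|N\otimes C+C\otimes N\|^2_{\cA_n}=\sum_pw_p\,n\eta_n^{(l_p)}(\tau_p;u_p)\sto\widetilde D^\eps .
\]
The convergence follows from Lemma \ref{lem:stable}, because the $w_p$ are $\cX$-measurable and the $\cX$-measurable list $(l_p,u_p)_p$ takes only countably many values. By Lemma \ref{lem:gauss} and the triangle inequality,
\[
\|(C+N)\otimes(C+N)\|^2_{\cP_n}=\|C\otimes C\|^2_{\cP_n\setminus\cA_n}+\big(\|N\otimes C+C\otimes N\|_{\cA_n}+o_\PP(1)\big)^2\sto\widetilde C^\eps+\widetilde D^\eps .
\]

\textit{Step 2.} By \eqref{eq:r}, \eqref{eq:rneg} and the triangle inequality, $\sqrt{nV_n}-\|(C+N)\otimes(C+N)\|_{\cP_n}$ is negligible. Recall that $\|a^{(l)}\|^2=(\sigma^{(l)})^2$ and $a^{(1)}\cdot a^{(2)}=\rho\sigma^{(1)}\sigma^{(2)}$, and that the first moments of the $\Gamma^{(l)}$ are bounded. On $\Od\cap\Omega_\eps$ this gives
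\begin{equation}\label{eq:limits}
|\widetilde C^\eps-\widetilde C_T|\le K\eps,\qquad
\widetilde\E\big[|\widetilde D^\eps-\widetilde D_T|\,\big|\,\cX\big]\le K\eps\sum_{s\le T}\|\Delta X_s\|^2+K\sum_{s\le T}\|\Delta R_s\|^2 .
\end{equation}
The last sum has mean at most $T\int\gamma^2\one_{\{\gamma\le\eps\}}d\lambda$, which vanishes as $\eps\to0$. Now test against a bounded Lipschitz function of $\sqrt{nV_n}$, and let $n\to\infty$ and then $\eps\to0$. This proves $nV_n\sto\widetilde C_T+\widetilde D_T$ on $\Od$.

\textit{Step 3.} For the denominator, the triangle inequality in $\ell^4$ gives on $\Omega_\eps$
\[
\Big|\big(V_n^{(l)}\big)^{1/4}-\Big(\sum_I(\Delta_IN^{(l)})^4\Big)^{1/4}\Big|\le\Big(\sum_I(\Delta_IC^{(l)})^4\Big)^{1/4}+\Big(\sum_I(\Delta_IR^{(l)})^2\Big)^{1/2}.
\]
Given $\cS$, the sums on the right have means at most $Kh_n$ and $Ty_{n,\eps}^2$, by the Burkholder inequality and \eqref{eq:iso}. The sum on the left equals $\sum_{s\le T}(\Delta N_s^{(l)})^4$ w.h.p., and this increases to $B_T^{(l)}$ as $\eps\downarrow0$. Thus $V_n^{(l)}\pto B_T^{(l)}$ on the whole space. Since $B_T^{(l)}>0$ on $\Od$, the theorem follows.
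\end{proof}

To justify Remark \ref{rem:boundary}, let $I$ be the interval of $X^{(l)}$ that extends beyond $T$, and let $J$ run through the members of $\cI_n^{(3-l)}$ that meet it. By \eqref{eq:iso} we have $\sum_J(\Delta_JX^{(3-l)})^2=O_\PP(\sum_J|J|)$. So these pairs add $O_\PP(n|I|\sum_J|J|)=O_\PP(\theta_n)$ to $nV_n$, and no more than that to $A_n$.

\subsection{Proof for the testing procedure}

The thresholds can be dealt with path by path.

\begin{lemma}\label{lem:flag}
On $\Omega_\eps$, w.h.p.\ the following holds for $l=1,2$ and all $I\in\cI_n^{(l)}$.
\begin{enumerate}
\item[(a)] If $\Delta_IN^{(l)}\ne0$, then $I$ is flagged.
\item[(b)] If $\Delta_IN^{(l)}=0$ and $I$ is flagged, then $|\Delta_IX^{(l)}|\le2|\Delta_IR^{(l)}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $N^{(l)}$ has finitely many jumps. The increment of $X^{(l)}$ over the interval containing one of them converges to that jump, while the threshold tends to zero. This gives (a). Like $\Wb$, the process $C$ has H\"older continuous paths of every order below $1/2$. Hence w.h.p.\ $|\Delta_IC^{(l)}|\le\frac\beta2|I|^\varpi$ for all $I$. In case (b) it follows that $|\Delta_IX^{(l)}|\le\frac12|\Delta_IX^{(l)}|+|\Delta_IR^{(l)}|$.
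\end{proof}

\begin{proposition}\label{prop:boot}
Under Condition \ref{cond:test} we have, in probability on $\Od$,
\[
A_n\longrightarrow\widetilde C_T\qquad\text{and}\qquad
\frac1{M_n}\sum_{m=1}^{M_n}\varphi\big(\widehat D_{n,m}^{1/2}\big)\longrightarrow\widetilde\E\big[\varphi\big(\widetilde D_T^{1/2}\big)\,\big|\,\cX\big]
\]
for every bounded Lipschitz function $\varphi$.
\end{proposition}

\begin{proof}
We work on $\Od\cap\Omega_\eps$, and all pathwise statements hold w.h.p.

\textit{Step 1.} By Lemma \ref{lem:flag}(a), only pairs in $\cP_n\setminus\cA_n$ enter $A_n$. On this set $|X\otimes X-C\otimes C|\le r$. By Lemma \ref{lem:flag}(b), those of its pairs that do not enter $A_n$ satisfy $|X\otimes X|\le2r$. Hence
\[
\big|\sqrt{A_n}-\|C\otimes C\|_{\cP_n\setminus\cA_n}\big|\le3\|r\|_{\cP_n}.
\]
The first claim follows from \eqref{eq:rneg}, Lemma \ref{lem:gauss} and \eqref{eq:limits}.

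\textit{Step 2.} The part of $\widehat D_{n,1}$ with $l=1$ equals $\sum_{I,J}q_n(I,J)(x_Ix'_J)^2$, where
\[
q_n(I,J)=\frac{\hat\eta_{n,1}(I)}{2b_n}\one_{\{|t_J-t_I|\le b_n\}},\qquad x_I=\Delta_IX^{(1)}\one_{\{I\text{ flagged}\}},
\]
and $x'_J$ is $\Delta_JX^{(2)}$ or $\Delta_JX^{(2)}\one_{\{J\text{ not flagged}\}}$, according to the version of $\hat\sigma_n^2$. These weights are admissible in Proposition \ref{prop:rest}. Indeed, $\sum q_n|I||J|\le(1+h_n/(2b_n))\sum_I|I|\,\hat\eta_{n,1}(I)$, and
\begin{equation}\label{eq:count}
\widetilde\E\Big[\sum_I|I|\,\hat\eta_{n,1}(I)\,\Big|\,\cS\Big]
=\sum_{(I^*,J)\in\cP_n}n|I^*||J|\sum_{I\text{ neighbour of }I^*}\frac{|I|}{\Lambda(I)}\le2H_n(T).
\end{equation}
The inequality holds because the neighbours on one side of $I^*$, including $I^*$, are all neighbours of one another. So each side contributes at most $1$ to the inner sum.

Whenever $q_n(I,J)>0$ we have
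\begin{equation}\label{eq:compare}
\big|x_Ix'_J-\one_{\{\Delta_IN^{(1)}\ne0\}}\Delta_IX^{(1)}\Delta_JC^{(2)}\big|\le3r(I,J).
\end{equation}
If $\Delta_IN^{(1)}=0$, this follows from Lemma \ref{lem:flag}(b). Otherwise $I$ is flagged, and $J$ lies within $b_n+2h_n$ of one of the finitely many jumps of $N^{(1)}$. As there are no common jumps, $\Delta_JN^{(2)}=0$. Then Lemma \ref{lem:flag}(b) gives $|x'_J-\Delta_JC^{(2)}|\le3|\Delta_JR^{(2)}|$, which implies \eqref{eq:compare}.

The part with $l=2$ is symmetric. By Proposition \ref{prop:rest} and the triangle inequality, $\widehat D_{n,1}^{1/2}$ thus differs by a negligible amount from the square root of
\[
\sum_{p:\,\Delta X_{\tau_p}\ne0}\big(\Delta_{I_p}X^{(3-l_p)}\big)^2\,v_p\,\hat\eta^{(l_p)}_{n,1}(\tau_p),\qquad
v_p=\frac1{2b_n}\sum_{|t_J-t_{I_p}|\le b_n}\big(\Delta_JC^{(l_p)}\big)^2,
\]
where $I_p\in\cI_n^{(3-l_p)}$ contains $\tau_p$ and $J$ ranges over $\cI_n^{(l_p)}$.

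\textit{Step 3.} To find the limit of $v_p$ we may take $a^\eps=\bar a$ and $l_p$ deterministic, as in Lemma \ref{lem:gauss}. The intervals in $v_p$ lie in one cell and have total length $2b_n+O(h_n)$. Given $\cS\vee\cT$, the variable $v_p$ therefore has mean $\|\bar a^{(l_p)}_{\tau_p}\|^2+O(h_n/b_n)$ and variance $O(h_n/b_n)$. Consequently $(\Delta_{I_p}X^{(3-l_p)})^2v_p\pto w_p$.

For a fixed outcome in the first factor of the space, $w_p$, $l_p$ and $\tau_p$ are constants. By \eqref{eq:boot} and Fubini's theorem, the conditional law of $(\hat\eta^{(l_p)}_{n,1}(\tau_p))_p$ given $\cX\vee\cS$ converges weakly, in probability, to that of $(\eta^{(l_p)}(\tau_p))_p$ given $\cX$. In particular these variables are tight. So $\widehat D_{n,1}^{1/2}$ differs negligibly from $(\sum_pw_p\hat\eta^{(l_p)}_{n,1}(\tau_p))^{1/2}$, whose conditional law tends to that of $(\widetilde D^\eps)^{1/2}$. Letting $\eps\to0$ and using \eqref{eq:limits}, we obtain
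\[
\widetilde\E\big[\varphi\big(\widehat D_{n,1}^{1/2}\big)\,\big|\,\cX\vee\cS\big]\pto\widetilde\E\big[\varphi\big(\widetilde D_T^{1/2}\big)\,\big|\,\cX\big]\qquad\text{on }\Od.
\]
Given $\cX\vee\cS$, the average in the proposition has the left hand side as its mean, and its variance is at most $\|\varphi\|_\infty^2/M_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Put $Z_n=nV_n-A_n$. On $\Od\cup\Oj$ the $V_n^{(l)}$ are positive w.h.p., and then the test rejects if and only if $Z_n>Q_n$.

\textit{Level.} On $\Od\cap\Omega_T^+$ the variable $\widetilde D_T$ has, given $\cX$, an independent summand without atoms. So its conditional distribution function $\Xi$ is continuous. Let $\Xi_n$ be the empirical distribution function of the $\widehat D_{n,m}$. Weak convergence to a continuous distribution function is uniform (P\'olya's theorem). We apply this along subsequences on which Proposition \ref{prop:boot} holds almost surely for a countable convergence determining class of functions $\varphi$, and obtain $\sup_x|\Xi_n(x)-\Xi(x)|\pto0$.

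Theorem \ref{thm:clt} and Proposition \ref{prop:boot} give $Z_n\sto\widetilde D_T$. As $\Xi$ is $\cX$-measurable, it follows that
\[
\Xi_n(Z_n-)=\Xi(Z_n)+o_\PP(1)\sto\Xi(\widetilde D_T),
\]
and the limit is uniformly distributed on $[0,1]$ given $\cX$. The event $Z_n>Q_n$ is the same as $\Xi_n(Z_n-)\ge\lfloor(1-\alpha)M_n\rfloor/M_n$. Its probability given $F$ therefore tends to $\alpha$.

\textit{Consistency.} On $\Oj$ let $S$ be the time of a common jump. The two intervals containing $S$ are flagged w.h.p., so this pair enters $nV_n$ but not $A_n$. Hence
\[
Z_n/n\ge\big(\Delta X_S^{(1)}\Delta X_S^{(2)}\big)^2+o_\PP(1).
\]
On the other hand, $\widetilde\E[\hat\eta_{n,1}(I)\,|\,\cS]\le3nh_n$ for every $I$, so that
\[
\widetilde\E\big[\widehat D_{n,1}/n\,\big|\,\cX\vee\cS\big]\le\frac{3h_n}{b_n}\prod_{l=1,2}\ \sum_{I\in\cI_n^{(l)}}\big(\Delta_IX^{(l)}\big)^2\pto0,
\]
because both sums have bounded means by \eqref{eq:iso}. At least $\alpha M_n$ of the copies are no smaller than $Q_n$, which gives $Q_n\le(\alpha M_n)^{-1}\sum_m\widehat D_{n,m}$. Thus $Q_n/n\pto0$, and $Z_n>Q_n$ holds w.h.p.\ on $\Oj$.
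\end{proof}

\end{document}
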